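\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\usetikzlibrary{automata}

\newcommand{\A}{\mathcal A}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A Short Proof that Reachability in Two-Clock Timed Automata is
PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fearnley and Jurdzi\'nski used subset-sum games to prove that reachability is
PSPACE-complete for bounded one-counter automata, and hence for two-clock timed
automata. We give a simpler proof, which simulates a Turing machine step by
step. The automaton guesses each new tape, and checks the guess later.
\end{abstract}

\section{Introduction}

A timed automaton is a finite automaton whose transitions can test and reset
real-valued clocks. The \emph{reachability} problem asks whether some run of
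the automaton leads to a given target. Alur and Dill, who introduced the model,
proved that this problem is PSPACE-complete~\cite{AD94}. Courcoubetis and
Yannakakis showed that three clocks suffice for hardness~\cite{CY92}, while
Laroussinie et al.\ showed that the problem is NLOGSPACE-complete for one clock
and NP-hard for two~\cite{LMS04}. Haase et al.\ then proved that the two-clock
problem is equivalent to reachability in \emph{bounded one-counter
automata}~\cite{HOW12}, and Fearnley and Jurdzi\'nski proved that both are
PSPACE-complete~\cite{FJ13}.

The hardness proofs for three or more clocks simply simulate a space-bounded
Turing machine. The proof for two clocks takes a longer route. It goes from
quantified boolean formulas to subset-sum games, rewrites strategies in these
games as ordered lists of plays, and shows by induction that these lists match
the successful runs of a \emph{counter-stack automaton}. The counters of that
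automaton are then packed into a single number. Recent lecture notes follow the
same route~\cite{SB25}. Chen et al.\ also start from subset-sum games, and use
two further intermediate models, to obtain the stronger result that the
one-counter problem remains hard with a single location~\cite{CFFSXZ}.

\paragraph{\bf Our contribution.}

We reprove the main theorem of~\cite{FJ13}, and both of its consequences, by
direct simulation. No quantified formulas, games, or strategies are needed. The
construction has a single gadget, which performs one step of a Turing machine.
Its behaviour is described by a one-line rule, equation~\eqref{eq:round}, from
which correctness follows in a few sentences.

The gadget has to guess the next tape, and it cannot check this guess
immediately. Instead it records its error in one of $m$ \emph{slots}. The slots
act as the bits of a binary counter, and a carry may pass through a slot only
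if the error recorded there is zero. Thus $m$ slots are enough to check
$2^m - 1$ guesses.

Several ingredients come from earlier work. Counter-stack automata, and their
encoding in one counter, are taken from~\cite{FJ13}; we include the short proof
of the encoding. The reset gadget of that paper also clears counters in the
pattern of binary carries, there in order to enumerate the plays of a game.
Storing a tape as one number goes back at least to~\cite{CY92}. Postponing a
test is a familiar technique for vector addition systems: for example,
Bizi\`ere et al.\ freeze a copy of the tested value in an auxiliary counter,
and check it in the target state~\cite{BCG26}. Our reuse of slots resembles the
reuse of space in Savitch's theorem~\cite{S70}. What is new, to our knowledge,
is the combination of these ideas into a direct simulation by one bounded
counter.

\section{Bounded one-counter automata}

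We write $[a, b]$ for the set of integers from $a$ to $b$. All constants in
automata are written in binary. A \emph{bounded one-counter automaton} consists
of a finite set of locations, an initial location $l_0$, a bound $b$, and a
finite set of transitions. Its states are the pairs $(l, c)$, where $l$ is a
location and $c \in [0, b]$. A transition $(l, p, g_1, g_2, l')$, with
$p \in [-b, b]$ and $g_1, g_2 \in [0, b]$, leads from $(l, c)$ to $(l', c + p)$
whenever $c \in [g_1, g_2]$ and $c + p \in [0, b]$. The reachability problem
asks whether a given target state can be reached from $(l_0, 0)$.

A run can be guessed while storing one state at a time, so this problem is in
NPSPACE, which equals PSPACE~\cite{S70}. The only fact that we need about timed
automata is the following.

\begin{theorem}[\cite{HOW12}]
\label{thm:how}
The reachability problems for two-clock timed automata and for bounded
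one-counter automata reduce to each other in logarithmic space.
\end{theorem}

\section{Boolean programs}

We start from a space-bounded Turing machine whose head position is kept in its
finite control. Formally, a \emph{boolean program} $P$ has a finite set $Q$ of
control states, which includes $q_0$ and $q_f$, and a tape of $n \ge 1$ bits,
where $n$ is given in unary. We set
\begin{equation*}
M = 2^n - 1,
\end{equation*}
and we regard the tape as a number in $[0, M]$, in which bit $h$ has weight
$2^h$. The program is a list of \emph{instructions} $(q, h, \alpha, \beta, q')$,
where $q, q' \in Q$, $h \in [0, n-1]$, and $\alpha, \beta \in \{0, 1\}$. Such
an instruction allows the \emph{step} $(q, u) \to (q', v)$ if bit $h$ of $u$
is~$\alpha$, and $v$ is obtained from $u$ by overwriting that bit with $\beta$.
The program \emph{accepts} if some sequence of steps leads from $(q_0, 0)$ to
$(q_f, 0)$. The next lemma is standard, and its proof is recalled in
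Appendix~\ref{app:programs}.

\begin{lemma}
\label{lem:programs}
Deciding whether a boolean program accepts is PSPACE-hard.
\end{lemma}

We may assume that $P$ contains the idle instruction $(q_f, 0, 0, 0, q_f)$. Let
$m = n + |Q|$, so that there are at most $2^m$ pairs $(q, u)$. If $P$ accepts,
then it does so in exactly $2^m - 1$ steps, because a shortest accepting
sequence can be padded with idle steps.

\section{Counter-stack automata}

\paragraph{\bf Outline.}

Write the value of a bounded counter in a large base. We can add to any digit,
provided that it does not overflow. We can also test that the leading digits
have given values, since this says that the counter lies in an interval. Once a
digit has been tested, we can clear it by a subtraction. Counter-stack
automata~\cite{FJ13} are a notation for these three operations.

\paragraph{\bf Formal definition.}

A \emph{counter-stack automaton} has finitely many locations, and counters
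$c_1, \dots, c_k$ that hold natural numbers. We call $c_k$ the \emph{top}
counter. A state is a location together with a value for each counter. A
transition goes from one location to another, and does the following.
\begin{itemize}
\item It tests that $c_i = e_i$ for every $i \in [r, k]$, where the index
$r \in [1, k+1]$ and the constants $e_i$ are specified by the transition. It
can be taken only if these tests pass. If $r = k+1$, then nothing is tested.
\item It resets a specified subset of the tested counters to $0$.
\item It adds a specified constant $a_i \ge 0$ to each $c_i$ that it does not
reset.
\end{itemize}
Runs start at an initial location with all counters at $0$, and the
reachability problem asks whether some run ends in a given target state. The
automaton is \emph{$b$-bounded} if no counter exceeds $b$ in any reachable
state, and it is \emph{bounded} if this holds for some $b$.

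Reading the counters as digits gives the following lemma of~\cite{FJ13}, which
we prove in Appendix~\ref{app:digits}.

\begin{lemma}
\label{lem:digits}
Given $b$ in binary, a reachability instance for a $b$-bounded counter-stack
automaton can be turned, in polynomial time, into an equivalent instance for a
bounded one-counter automaton.
\end{lemma}

\section{Outline of the construction}

\paragraph{\bf Simulating one step.}

We keep the tape of $P$ in the top counter $x$. To read it, the automaton
guesses a number $u$ bit by bit, adds the complement $M - u$ to $x$, and tests
that $x = M$. While it is guessing $u$, it also \emph{saves} the next tape $v$
in an empty counter $d$ further down the stack. It then resets $x$.

To continue, the automaton must \emph{load} $v$ into $x$. So it guesses a
number $w$, adds $w$ to $x$, and adds $M - w$ to $d$. Now $d = M + v - w$, and
the guess was right if and only if $d = M$. We cannot test this yet, because
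$x$ lies above $d$ and has an unknown value. We therefore leave $d$ untouched,
and test it later.

\paragraph{\bf When is a guess checked?}

In the middle of every later step we know that $x = M$. At that moment we can
test and reuse the counters that lie above the one in which the tape has just
been saved. We take $m$ counters $d_1, \dots, d_m$, from the top down, and give
each $d_j$ a flag $f_j$ that records whether it is in use. The pair
$(f_j, d_j)$ is \emph{slot}~$j$. Each step saves the tape in the first free
slot, and checks and frees all of the slots above it. So the flags count in
binary. After $2^m - 1$ steps every slot is in use, and the target state checks
the $m$ guesses that remain. Table~\ref{tbl:schedule} shows the case $m = 3$.

\begin{table}
\begin{center}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|ccccccc|c}
Step & 1 & 2 & 3 & 4 & 5 & 6 & 7 & Target \\ \hline
Slot used & 1 & 2 & 1 & 3 & 1 & 2 & 1 & \\
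$f_1 f_2 f_3$ afterwards & 100 & 010 & 110 & 001 & 101 & 011 & 111 & \\
Steps checked & -- & 1 & -- & 2, 3 & -- & 5 & -- & 4, 6, 7
\end{tabular}
\end{center}
\caption{Three slots check seven guesses.}
\label{tbl:schedule}
\end{table}

\section{Formal definition and proof}

\paragraph{\bf The automaton.}

Given $P$, we build a counter-stack automaton $\A_P$ whose counters, from the
top down, are
\begin{equation*}
x, \; f_1, \; d_1, \; f_2, \; d_2, \; \dots, \; f_m, \; d_m.
\end{equation*}
Each $q \in Q$ is a location, and $q_0$ is initial. For every instruction
$(q, h, \alpha, \beta, q')$ and every $j \in [1, m]$, we connect $q$ to $q'$ by
a copy of the gadget in Figure~\ref{fig:gadget}, with fresh inner locations.
The gadget has three consecutive parts.

\begin{figure}
\begin{center}
\begin{tikzpicture}[shorten >=1pt,font=\scriptsize,
    every state/.style={minimum size=7mm,font=\normalsize}]
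\node[state] (q) at (0,0) {$q$};
\node[state] (a) at (3.1,0) {};
\node[state] (b) at (7.9,0) {};
\node[state] (r) at (11,0) {$q'$};
\path[->]
  (q) edge [dashed] node [above] {\textbf{Save}}
      node [below,align=center] {add $M-u$ to $x$ \\ add $v$ to $d_j$} (a)
  (a) edge node [above] {\textbf{Check}}
      node [below,align=center] {test $x = M$ and $f_j = 0$ \\
        test $(f_i,d_i) = (1,M)$ for $i<j$ \\
        reset $x$ and the slots $i<j$ \\ add $1$ to $f_j$} (b)
  (b) edge [dashed] node [above] {\textbf{Load}}
      node [below,align=center] {add $w$ to $x$ \\ add $M-w$ to $d_j$} (r);
\end{tikzpicture}
\end{center}
\caption{The gadget. Each dashed arrow stands for a chain of $n$ links.}
\label{fig:gadget}
\end{figure}

\begin{itemize}
\item \textbf{Save} is a chain of $n$ links, numbered from $0$ to $n-1$. Each
link $i \ne h$ consists of two parallel transitions: one adds $2^i$ to $x$, and
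the other adds $2^i$ to $d_j$. Link $h$ is a single transition, which adds
$(1 - \alpha) 2^h$ to $x$ and $\beta 2^h$ to $d_j$.

\item \textbf{Check} is a single transition. It tests that $x = M$, that
$(f_i, d_i) = (1, M)$ for all $i < j$, and that $f_j = 0$. It resets $x$ and
the slots $i < j$, and adds $1$ to $f_j$. The tested counters are exactly those
from $x$ down to $f_j$, so this is a legal transition.

\item \textbf{Load} is another chain of $n$ links, numbered from $0$ to $n-1$.
Every link $i$ consists of two parallel transitions: one adds $2^i$ to $x$, and
the other adds $2^i$ to $d_j$.
\end{itemize}
A path through Save amounts to choosing a step $(q, u) \to (q', v)$ allowed by
the instruction, where for $i \ne h$, bit $i$ of $u$ is $1$ exactly when link
$i$ adds to $d_j$. In total, the path adds $M - u$ to $x$ and $v$ to $d_j$.
Likewise, a path through Load amounts to choosing $w \in [0, M]$, and it adds
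$w$ to $x$ and $M - w$ to $d_j$. Each gadget has $4n$ transitions, whose
constants are at most $M$, so $\A_P$ can be built in polynomial time.

\paragraph{\bf Runs of the automaton.}

We write a state at a location $q \in Q$ as $(q, x, \sigma)$, where $\sigma$ is
the word $(f_1, d_1) \cdots (f_m, d_m)$. We give names to two values of a slot:
\begin{equation*}
\zero = (0, 0), \qquad \one = (1, M).
\end{equation*}
The state is \emph{proper} if $x \le M$, and every slot is either $\zero$ or of
the form $(1, d)$ with $d \le 2M$. A \emph{round} is a complete pass through
one gadget.

\begin{lemma}
\label{lem:round}
From proper states, the possible rounds are exactly
\begin{equation}
\label{eq:round}
\bigl(q, \; u, \; \one^{j-1} \, \zero \, \rho \bigr)
\;\; \Longrightarrow \;\;
\bigl(q', \; w, \; \zero^{j-1} \, (1, M + v - w) \, \rho \bigr),
\end{equation}
where $(q, u) \to (q', v)$ is a step of $P$, $w \in [0, M]$, $j \in [1, m]$,
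and $\rho$ denotes the last $m - j$ slots.
\end{lemma}
\begin{proof}
Consider a gadget for slot $j$, and suppose that Save chooses the step
$(q, u) \to (q', v)$. The test $x = M$ passes if and only if $x$ was equal to
$u$ at the start. Save changes no other tested counter. So the remaining tests
pass if and only if the first $j - 1$ slots were $\one$ and $f_j$ was $0$. In a
proper state, $f_j = 0$ means that slot $j$ is $\zero$. Hence after Check we
have $x = 0$, and the slots are $\zero^{j-1} \, (1, v) \, \rho$. Load then adds
$w$ to $x$ and $M - w$ to $d_j$.
\qed
\end{proof}

The initial state $(q_0, 0, \zero^m)$ is proper, and rule~\eqref{eq:round}
takes proper states to proper states. The rule therefore describes every round
of every run.

\begin{lemma}
\label{lem:bounded}
The automaton $\A_P$ is $3M$-bounded.
\end{lemma}
\begin{proof}
Every gadget is entered in a proper state, where all counters are at most $2M$,
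and Save adds at most $M$ to any counter. If Check is passed, then the round
can be completed by additions alone. Since it ends in a proper state, all
counters are at most $2M$ throughout Load.
\qed
\end{proof}

\begin{lemma}
\label{lem:correct}
$P$ accepts if and only if $\A_P$ can reach $(q_f, 0, \one^m)$.
\end{lemma}
\begin{proof}
Suppose that $P$ accepts, and take an accepting sequence of exactly $2^m - 1$
steps. We follow it using~\eqref{eq:round}, always with $w = v$. Each round
then changes the slots from $\one^{j-1} \zero \rho$ to $\zero^{j-1} \one \rho$.
This adds one to a binary number whose least significant bit is on the left,
and it is possible whenever that number is not $\one^m$. Starting from
$\zero^m$, we can therefore perform all $2^m - 1$ rounds, and we end in
$(q_f, 0, \one^m)$.

Conversely, take a run that reaches $(q_f, 0, \one^m)$. A round with $w \ne v$
would create a slot that is neither $\zero$ nor $\one$. Rule~\eqref{eq:round}
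only changes slots that are $\zero$ or $\one$, so this slot would keep its
value until the end of the run, which is impossible. Hence $w = v$ in every
round, and the rounds trace a sequence of steps of $P$ from $(q_0, 0)$ to
$(q_f, 0)$.
\qed
\end{proof}

Lemmas~\ref{lem:programs}, \ref{lem:bounded}, and~\ref{lem:correct} give the
main theorem.

\begin{theorem}
The reachability problem for bounded counter-stack automata is PSPACE-hard.
\end{theorem}

We now apply Lemma~\ref{lem:digits} to $\A_P$ with $b = 3M$, and then
Theorem~\ref{thm:how}. Together with the upper bound from Section~2, this gives
the following.

\begin{corollary}
Reachability is PSPACE-complete for:
\begin{itemize}
\item bounded one-counter automata, and
\item two-clock timed automata.
\end{itemize}
\end{corollary}

\appendix

\section{Proof of Lemma~\ref{lem:programs}}
\label{app:programs}

Fix a language in PSPACE, and a one-tape Turing machine that decides it in
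polynomial space. By coding symbols as blocks of bits, with the blank coded by
zeros, we may assume that the tape alphabet is $\{0, 1\}$. Given an input, let
$n$ be the polynomial bound on the number of cells used. We take as control
states the pairs that consist of a machine state and a head position in
$[0, n-1]$. Each move of the machine at each position is then one instruction.
We add a chain of instructions from $q_0$ that writes the coded input and
starts the machine. We also add a chain, entered from the accepting states,
that overwrites every bit with $0$ and ends in $q_f$. This program can be built
in polynomial time, and it accepts if and only if the machine does.

\section{Proof of Lemma~\ref{lem:digits}}
\label{app:digits}

Let $D$ be the least power of two that exceeds $b$ and every constant in the
automaton and its target. We keep the same locations, and represent
$c_1, \dots, c_k$ by the single counter $c = \sum_i c_i D^{i-1}$, with bound
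$D^k - 1$. Consider a transition that tests $c_i = e_i$ for $i \ge r$, resets
the counters with indices in $R$, and adds $a_i$ to the others. We replace it
by a transition with
\begin{equation*}
g_1 = \sum_{i \ge r} e_i D^{i-1}, \qquad
g_2 = g_1 + D^{r-1} - 1, \qquad
p = \sum_{i \notin R} a_i D^{i-1} - \sum_{i \in R} e_i D^{i-1}.
\end{equation*}
In a reachable state every $c_i$ is less than $D$, so the $c_i$ are the
base-$D$ digits of $c$. Hence the tests pass if and only if
$c \in [g_1, g_2]$. In that case $c + p$ represents the successor state, and it
lies in $[0, D^k - 1]$ because that state is also reachable. By induction on
their length, the runs of the two automata correspond, and so the target is
reachable if and only if its representation is.

\end{document}
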